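\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\title{The $3^{\Z_2\times\Z_2}$ subfactor from conformal field theory:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F. Xu obtained the $3^{\Z_2\times\Z_2}$ subfactor from the conformal inclusion $SU(5)_5\subset Spin(24)_1$ and realized its double by a conformal net. We give a short proof of this theorem. Only one induced sector is decomposed, using only states of energy less than $3/2$. The fusion rules are then forced by a count of dimensions and the absence of a grading.
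\end{abstract}

\tableofcontents

\section{Introduction}

The representations of a completely rational conformal net form a modular tensor category (cf. \cite{KLM}), and so does the double of a finite depth subfactor. One would like to know which doubles come from nets (cf. \cite{Bi}). A natural test case is the $3^{\Z_2\times\Z_2}$ subfactor of index $3+\sqrt5$, a relative of the Haagerup subfactor which M. Izumi constructed with Cuntz algebras (cf. \cite{Iz}). P. Grossman and M. Izumi computed the modular data of its double and found that they split into factors of rank $10$ and rank $4$ (cf. \cite{GI}).

In Section 3.3 of \cite{Xu}, F. Xu identified this subfactor with an intermediate subfactor arising from $SU(5)_5\subset Spin(24)_1$. He concluded that its double is the representation category of $\A_1\otimes\A_{Spin(24)_1}$, where $\A_1$ is the simple current extension of $\A_{SU(5)_5}$. His argument starts from the full branching rules. It lists the ten sectors of $\A_1$, five of which come from splitting a fixed point, gives the branching rules for $\A_1$, and tabulates the inductions of all these sectors. A holomorphic extension of $Spin(48)_1$ is then used to reverse a braiding. More recently C. Edie-Michell, N. Snyder and H. Wenzl have described the induced sectors of $SU(n)_n\subset Spin(n^2-1)_1$ for all $n$, through skein theory and Hecke--Clifford algebras at roots of unity (cf. \cite{EMS,EMW}).

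The proof of Xu's theorem given here (Th.~\ref{main}) needs no list of sectors, no table of inductions and no holomorphic extension. Of the branching rules it uses only what can be read off from the vector and adjoint representations of $\mathfrak{so}(24)$. The induced adjoint sector already produces eight irreducible sectors, and they exhaust the global dimension. Since $2+\sqrt5$ is irrational, the dimension of a sector now determines the order of its stabilizer. This leaves only the desired fusion rules and some graded ones, and a grading is impossible because $\A_1$ has no nontrivial sector of dimension one.

We keep three ideas from \cite{Xu}: to decompose the induced adjoint sector, to obtain the intermediate subfactor from the vector sector of $Spin(24)_1$, and to compute the double by \cite{BEK}. Counting global dimensions is a familiar tool for conformal inclusions; see V. Ostrik's appendix to \cite{CMS}, and \cite{Co}. The link between gradings and the center is also well known (cf. \cite{GNN}). Section~\ref{basics} states the standard results we use, and the proof is in Section~\ref{proofsec}.

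\section{Basics of sectors and conformal nets}\label{basics}

\subsection{Sectors}

We consider finite index morphisms between type III factors. A morphism is identified with its sector, except in formulas written with $\circ$. We write $d_\lambda$ for the dimension, $\bar\lambda$ for the conjugate, $\lambda\prec\mu$ for a subsector, and $\lan\lambda,\mu\ran=\dim\operatorname{Hom}(\lambda,\mu)$. Frobenius reciprocity, $\lan\lambda\nu,\mu\ran=\lan\lambda,\mu\bar\nu\ran$, is used without comment.

For $\rho:P\to M$, the \emph{even part} of $\rho(P)\subset M$ is the tensor category generated by the subsectors of $\rho\bar\rho$, and the principal graph records right multiplication by $\rho$ on its irreducible sectors. At finite depth, the \emph{double} is the Drinfeld center of the even part.

A \emph{$3^{\Z_2\times\Z_2}$ subfactor} is one whose principal graph consists of four legs of length three joined at a vertex, where the four end vertices form a group $\Z_2\times\Z_2$ commuting with all even sectors. By \cite{Iz} there is only one such standard invariant. This uniqueness serves only to give our subfactor its name.

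\subsection{Complete rationality and orbifolds}\label{nets}

The following facts are in \cite{KLM}. For a completely rational net $\N$, the category $\Rep\N$ of DHR sectors is modular, with global dimension $\mu_\N=\sum_\lambda d_\lambda^2$, summed over irreducible sectors. Tensor products of such nets are completely rational, and $\Rep(\N\otimes\B)\simeq\Rep\N\boxtimes\Rep\B$. An irreducible local extension $\N\subset\B$ of finite index is completely rational, with $\mu_\N=[\B:\N]^2\mu_\B$.

For every subgroup $\Gamma\le S_n$, the permutation orbifold $(\N^{\otimes n})^\Gamma$ is completely rational as well (cf. \cite{Xorb}). The Orbifold Covariance Principle of \cite{Ba}, as used in \cite{Xu}, asks that a modular category be accompanied by such a family of orbifold modular categories. Thus $\Rep\N$ satisfies the principle whenever $\N$ is completely rational.

\subsection{Induction}

Let $\N\subset\B$ be as above and fix an interval $I$. Each $\lambda\in\Rep\N$ induces an endomorphism $\alpha_\lambda$ of $\B(I)$. Each $\beta\in\Rep\B$ restricts to a sector $\beta|_\N\in\Rep\N$ of dimension $[\B:\N]d_\beta$. In the next theorem, see \cite{LR,X98,BE} for (1) and (2). For (3) see \cite{BEK}, or Cor. 3.30 of \cite{DMNO} together with the dictionary between nets and algebras in \cite{BKL}.

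\begin{theorem}\label{ind}
\begin{enumerate}
\item[(1)] Induction preserves sums, products, conjugates and dimensions, and $\lan\alpha_\lambda,\beta\ran=\lan\lambda,\beta|_\N\ran$ for $\beta\in\Rep\B$.
\item[(2)] If $\lambda$ has trivial monodromy with $1|_\N$, then $\alpha_\lambda\in\Rep\B$. Inducing this sector further to an extension of $\B$ gives the same result as inducing $\lambda$ directly.
\item[(3)] Let $\D$ be the fusion category generated by the subsectors of all $\alpha_\lambda$. There is a braided equivalence
\[
\Rep\N\boxtimes(\Rep\B)^{\rev}\simeq Z(\D),
\]
under which $\lambda\boxtimes\beta$ has underlying sector $\alpha_\lambda\beta$. In particular $(\dim\D)^2=\mu_\N\mu_\B$.
\end{enumerate}
\end{theorem}

Here $\rev$ means that the braiding is reversed. Of the two inductions $\alpha^\pm$ we use the one for which (3) takes this form.

\subsection{The nets $SU(5)_5$ and $Spin(24)_1$}\label{data}

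From now on $\A=\A_{SU(5)_5}$, $\B=\A_{Spin(24)_1}$, $M=\B(I)$, and
\[
d=2+\sqrt5,\qquad\text{so that}\qquad d^2=1+4d .
\]

The net $\A$ is completely rational, with the fusion rules and dimensions of the affine Lie algebra (cf. \cite{W,Xjw}). Its irreducible sectors are labeled by the dominant weights $(\lambda_1,\dots,\lambda_4)$ with $\sum\lambda_i\le5$. The sectors of dimension one are the powers of $J=(5,0,0,0)$ (cf. \cite{Fu}). Multiplication by $J$ permutes $\lambda_0=5-\sum\lambda_i,\lambda_1,\dots,\lambda_4$ cyclically, so it fixes only $(1,1,1,1)$. A sector has trivial monodromy with $J$ exactly when it has \emph{color} $0$, that is, when the center of $SU(5)$ acts trivially on it. The Q-system $\sum_{i=0}^4J^i$ defines the local simple current extension $\A_1\supset\A$ of index $5$.

Let $v=(1,0,0,0)$ and $v_0=(1,0,0,1)$, so that $v\bar v=\bar vv=1+v_0$. The square of $v_0$ is given by the ordinary tensor product rule, since $2+2\le5$:
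\begin{equation}\label{square}
v_0^2=1+2v_0+(0,1,1,0)+(2,0,1,0)+(0,1,0,2)+(2,0,0,2).
\end{equation}
The summands have conformal weights $0,\frac12,\frac45,1,1,\frac65$.

We need three numbers from the Weyl and Kac--Peterson formulas (cf. \cite{Kac}). Put $s_j=2\sin(j\pi/10)$. Then $s_1=(\sqrt5-1)/2$, $s_1s_3=1$, $s_2s_4=\sqrt5$ and $s_2^2=\sqrt5\,s_1$, so the Weyl denominator is $\Delta=s_1^4s_2^3s_3^2s_4=5s_1^3=5/d$. Hence
\begin{equation}\label{numbers}
d_v^2=\frac{4}{s_1^2}=2(1+d),\qquad
d_{(1,1,1,1)}=\frac{(s_2s_4)^5}{\Delta}=5\sqrt5\,d,\qquad
\mu_\A=\frac{5\cdot10^4}{\Delta^2}=2000\,d^2 .
\end{equation}

The net $\B$ is the lattice net of $D_{12}$ (cf. \cite{DX}). Its irreducible sectors form the group
\[
G=\{1,\sigma_1,\sigma_2,\sigma_3\}\cong\Z_2\times\Z_2,
\]
where $\sigma_1$ is the vector sector and $\sigma_2,\sigma_3$ are the spinor sectors. Their conformal weights are $0,\frac12,\frac32,\frac32$. The adjoint action of $SU(5)$ on $\g=\mathfrak{sl}_5\cong\C^{24}$ gives a conformal inclusion $\A\subset\B$, which is irreducible and of finite index (cf. \cite{X98}).

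\section{The conformal inclusion $SU(5)_5\subset Spin(24)_1$}\label{proofsec}

In this section $\alpha_\lambda$ denotes induction to $\B$.

\subsection{The simple current extension}

The center of $SU(5)$ acts trivially on $\g$, and hence on the vacuum representation of $\B$. So every summand of $1|_\A$ has color $0$, and $\alpha_J\in G$ by Th.~\ref{ind}(2). As $\alpha_J^5=1$, we get $\alpha_J=1$. By Th.~\ref{ind}(1) each $J^i$ occurs once in $1|_\A$. These summands are closed under products and so form a sub-Q-system. Therefore
\[
\A\subset\A_1\subset\B .
\]

Let $\D$ be the category of Th.~\ref{ind}(3) for the inclusion $\A_1\subset\B$. Then
\begin{equation}\label{center}
Z(\D)\simeq\Rep\A_1\boxtimes(\Rep\B)^{\rev}.
\end{equation}
In particular the elements of $G$ lie in $\D$ and commute with all its sectors. Since $v_0$ has color $0$, Th.~\ref{ind}(2) gives $\alpha_{v_0}\in\D$. Finally $\mu_{\A_1}=\mu_\A/25=80d^2$ and $\mu_\B=4$, so
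\begin{equation}\label{dim}
\dim\D=8\sqrt5\,d=4+4d^2 .
\end{equation}

\begin{lemma}\label{grading}
$\D$ has no nontrivial $\Z_2$-grading.
\end{lemma}

\begin{proof}
Such a grading defines a nontrivial half-braiding $(-1)^{\deg}$ on the identity sector. By \eqref{center} this is an object $\beta\boxtimes g\neq1\boxtimes1$ with $\beta\in\Rep\A_1$, $g\in G$ and $\alpha_\beta g=1$. In particular $d_\beta=1$.

The restriction $\beta|_\A$ has dimension $5$. It is invariant under multiplication by $J$, because $J$ induces the identity sector of $\A_1$. By \eqref{numbers} it is too small to contain the fixed point $(1,1,1,1)$. So it is a single orbit of five sectors of dimension one, namely $\sum_iJ^i$. Then $\lan1,\beta\ran=\lan1,\beta|_\A\ran=1$, so $\beta=1$, and hence $g=1$. This is a contradiction.
\end{proof}

\subsection{The irreducible sectors}

In the four sectors of $\B$, the only states of energy less than $3/2$ are the vacuum vector, the vector representation $\g$ at energy $1/2$ in $\sigma_1$, and the currents
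\[
\mathfrak{so}(24)=\Lambda^2\g=\g\oplus(2,0,1,0)\oplus(0,1,0,2)
\]
at energy $1$ in the vacuum sector. The summand $\g$ of $\Lambda^2\g$ belongs to the vacuum sector of $\A$. So, modulo sectors of conformal weight at least $3/2$,
\[
1|_\A\equiv1+(2,0,1,0)+(0,1,0,2),\qquad \sigma_1|_\A\equiv v_0,\qquad \sigma_2|_\A\equiv\sigma_3|_\A\equiv0 .
\]
Every summand of \eqref{square} has conformal weight less than $3/2$. Hence Th.~\ref{ind}(1) gives, for $g\in G$,
\begin{equation}\label{three}
\begin{gathered}
\lan\alpha_{v_0},g\ran=\delta_{g,\sigma_1},\qquad
\lan\alpha_{v_0},\alpha_{v_0}\ran=\lan v_0^2,1|_\A\ran=3,\\
\lan\alpha_{v_0},\sigma_2\alpha_{v_0}\ran=\lan v_0^2,\sigma_2|_\A\ran=0 .
\end{gathered}
\end{equation}

\begin{lemma}\label{simples}
Besides the elements of $G$, the category $\D$ has exactly four irreducible sectors, each of dimension $d$.
\end{lemma}

\begin{proof}
By \eqref{three}, $\alpha_{v_0}=\sigma_1+B_1+B_2$, and $B_1,B_2,\sigma_2B_1,\sigma_2B_2$ are four distinct irreducible sectors outside $G$. Also $d_{B_1}+d_{B_2}=d_v^2-2=2d$. Therefore
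\[
\dim\D\ \ge\ 4+2\big(d_{B_1}^2+d_{B_2}^2\big)\ \ge\ 4+\big(d_{B_1}+d_{B_2}\big)^2\ =\ 4+4d^2 .
\]
By \eqref{dim} both inequalities are equalities. The first says that there are no other irreducible sectors, and the second that $d_{B_1}=d_{B_2}=d$.
\end{proof}

Since $d$ is irrational, a sector of $\D$ of dimension $m+nd$, with $m,n$ rational, is a sum of $m$ elements of $G$ and $n$ irreducible sectors of dimension $d$. Let $\kappa$ be an irreducible morphism into $M$ with $\kappa\bar\kappa\in\D$. From $\lan g,\kappa\bar\kappa\ran=\lan g\kappa,\kappa\ran$ we obtain:
\begin{equation}\label{stab}
\text{if } d_\kappa^2=m+nd \text{ with } m,n\in\mathbb{Q}, \text{ then exactly $m$ elements of $G$ fix $\kappa$.}
\end{equation}
For example $d^2=1+4d$, so $G$ permutes the four irreducible sectors of dimension $d$ freely, and hence transitively.

\subsection{The intermediate subfactor}

By \eqref{three}, $\alpha_{\bar v}\alpha_v=1+\alpha_{v_0}$ contains each of $1$ and $\sigma_1$ once. So $\alpha_{\bar v}$ is irreducible and $\sigma_1\alpha_{\bar v}=\alpha_{\bar v}$. Choose an automorphism $\sigma$ in the class of $\sigma_1$ with $\sigma\circ\alpha_{\bar v}=\alpha_{\bar v}$. Then $\sigma\circ\sigma=\Ad u$ for a unitary $u\in\alpha_{\bar v}(M)'\cap M=\C$. Thus $\sigma$ is an outer action of $\Z_2$, and $P=M^\sigma$ is a subfactor of index $2$ containing $\alpha_{\bar v}(M)$.

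Let $\iota:P\to M$ be the inclusion. We have shown that $\alpha_{\bar v}$ factors through $\iota$. Taking conjugates, $\alpha_v=\rho\circ\bar\iota$ for some $\rho:P\to M$, so that
\[
\alpha_v(M)\subset\rho(P)\subset M,\qquad d_\rho^2=d_v^2/2=1+d .
\]
Now $\rho\bar\rho\prec\rho\bar\iota\iota\bar\rho=1+\alpha_{v_0}$, so $\rho\bar\rho$ lies in $\D$. Its dimension forces
\[
\rho\bar\rho=1+A
\]
with $A$ irreducible of dimension $d$. In particular $\rho$ is irreducible, and the irreducible sectors of $\D$ are the $g$ and the $gA$, $g\in G$.

\begin{proposition}\label{graph}
We have $A^2=1+\sum_{g\in G}gA$, and $\rho(P)\subset M$ is a $3^{\Z_2\times\Z_2}$ subfactor with even part $\D$.
\end{proposition}

\begin{proof}
As $\lan A\rho,\rho\ran=\lan A,\rho\bar\rho\ran=1$, we may write $A\rho=\rho+\pi$. Multiplying by $\bar\rho$ gives
\[
A^2=1+\pi\bar\rho .
\]
So $\pi\bar\rho$ has dimension $4d$ and is a sum of four sectors of the form $gA$. Let $\kappa$ be an irreducible subsector of $\pi$. Then $\kappa\bar\rho$ is a sum of $k$ of these four sectors, with $1\le k\le4$, and $d_\kappa=\frac k4d_\pi$. Using $(1+d)(1+3d)=4d^2$ we find
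\[
d_\kappa^2=\frac{k^2d^2}{1+d}=\frac{k^2}{4}(1+3d).
\]
Since $\kappa\bar\kappa\prec A\rho\bar\rho A\in\D$, \eqref{stab} shows that exactly $k^2/4$ elements of $G$ fix $\kappa$. Hence $k=2$ or $k=4$.

Suppose $k=2$, so that only the identity fixes $\kappa$. From $\kappa\prec A\rho$ we get $A\prec\kappa\bar\rho$, so $\kappa\bar\rho=A+hA$ for some $h\in G$. For all $g\in G$,
\[
\lan g\kappa,A\rho\ran=\lan gA+ghA,A\ran=\delta_{g,1}+\delta_{g,h}.
\]
As $d_\kappa\ne d_\rho$, it follows that $\pi$ contains $\kappa+h\kappa$, whether or not $h=1$. The dimensions agree, so $\pi=\kappa+h\kappa$ and
\begin{equation}\label{fake}
A^2=1+2A+2hA .
\end{equation}
Choose a nonzero homomorphism $\chi:G\to\Z_2$ with $\chi(h)=0$. Because $G$ commutes with $A$, \eqref{fake} shows that $\deg g=\deg gA=\chi(g)$ is a nontrivial grading of $\D$. This contradicts Lemma~\ref{grading}.

Hence $k=4$. So $\pi=\kappa$ is irreducible and fixed by all of $G$. Then $\pi\bar\rho$ is fixed by $G$ too, and must equal $\sum_ggA$. This proves the fusion rule and shows that $A$ generates $\D$. The sectors $g\rho$ are distinct, since $\lan g\rho,g'\rho\ran=\lan g+gA,g'\ran=\delta_{g,g'}$, and $gA\rho=g\rho+\pi$. The principal graph therefore consists of the four legs
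\[
g\ \text{---}\ g\rho\ \text{---}\ gA\ \text{---}\ \pi\qquad(g\in G),
\]
joined at $\pi$.
\end{proof}

\subsection{The double}

By Prop.~\ref{graph} the double of $\rho(P)\subset M$ is $Z(\D)$, which is given by \eqref{center}. A braided fusion category whose irreducible objects are invertible is determined by their group and the quadratic form $g\mapsto\varepsilon(g,g)$, where $\varepsilon$ is the braiding (cf. Section 8.4 of \cite{EGNO}). Reversing the braiding inverts this form. For $\Rep\B$ its values are the statistics phases $1,-1,-1,-1$, so $(\Rep\B)^{\rev}\simeq\Rep\B$. Consequently
\[
Z(\D)\simeq\Rep\A_1\boxtimes\Rep\B\simeq\Rep(\A_1\otimes\B).
\]
The net $\A_1\otimes\B$ is completely rational, so the Orbifold Covariance Principle holds for this category by Section~\ref{nets}. This completes the proof of Xu's theorem.

\begin{theorem}[Xu \cite{Xu}]\label{main}
For the conformal inclusion $SU(5)_5\subset Spin(24)_1$, the $3^{\Z_2\times\Z_2}$ subfactor occurs as an intermediate subfactor $\rho(P)\subset M$ of $\alpha_v(M)\subset M$. Its double is braided equivalent to $\Rep(\A_1\otimes\A_{Spin(24)_1})$, where $\A_1$ is the $\Z_5$ simple current extension of $\A_{SU(5)_5}$, and it satisfies the Orbifold Covariance Principle.
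\end{theorem}

The rule \eqref{fake} does occur elsewhere. For $h\neq1$ it is the fusion rule of the 2D2 subfactor, which also has index $3+\sqrt5$ (cf. \cite{MP,Iz}). Lemma~\ref{grading} is the step that tells the two subfactors apart.

\end{document}
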